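\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{exmp}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Cyclic Ramsey algebras with every sufficiently large number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cyclic Ramsey algebra with $m$ colors is a partition of $\Z_n\setminus\{0\}$ into symmetric sets $X_1,\ldots,X_m$ such that $X_i+X_i=\Z_n\setminus X_i$ and $X_i+X_j=\Z_n\setminus\{0\}$ for $i\ne j$. Alm and Manske asked for which $m$ such a partition exists. The published examples have $m\le 2000$. We prove that one exists for every sufficiently large $m$, with $n\le m^{O(\log m)}$. We view the partition as a family of blocks with prescribed internal and external differences, and relax it to a cover in which blocks may overlap. A direct construction gives a first cover. Two recursive constructions, which lift a cover to a larger cyclic group and fill in a subgroup, then increase the number of colors and remove the overlaps.
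\end{abstract}

\begin{IEEEkeywords}
Cyclic Ramsey algebras, complete sum-free sets, partition-type difference families, external differences, equidistribution.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{P}{artitions} of cyclic groups into symmetric sum-free sets are a classical source of edge colorings without monochromatic triangles \cite{GG}. The two quadratic classes modulo $5$ and the three cubic classes modulo $13$ have a further property: every sum that is not excluded by sum-freeness actually occurs. In the resulting coloring, every edge lies in a triangle of every type, other than the monochromatic one, that its color allows. Such colorings represent the relation algebras introduced by Maddux \cite[Problem 2.7]{Mad}, now called Ramsey algebras. Those that come from a partition of $\Z_n$ are called cyclic.

In 1983, Comer \cite{Com} obtained cyclic Ramsey algebras with $m\le5$ colors from cyclotomic classes, and Maddux later added $m=6,7$ (see \cite{AM}). Kowalski \cite{Kow} reached $m=120$ and Alm and Manske \cite{AM} reached $m=400$, in both cases omitting $m=8,13$. Alm and Manske posed the general question: given $m$, is there an $n$ for which $\Z_n$ carries a Ramsey algebra with $m$ colors? In 2017, Alm \cite{Alm} extended the search to $m=2000$ and pointed to the need for a proof covering all large $m$. Recently, Gretton et al.\ \cite{GKPC} found Ramsey colorings with $8$ and $13$ colors. We know of no published infinite family of cyclic Ramsey algebras.

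In this paper, we answer the question of Alm and Manske for all but finitely many $m$.

\begin{theorem}\label{main}
There are absolute constants $m_0$ and $C$ such that, for every $m\ge m_0$, a cyclic Ramsey algebra with $m$ colors exists over $\Z_n$ for some odd $n\le m^{C\log m}$.
\end{theorem}

In particular, for every large $m$ the nonzero elements of some cyclic group split into $m$ symmetric sum-free cyclic bases, which is the weaker property also asked about in \cite{AM}. We do not compute $m_0$. The table compares Theorem \ref{main} with the earlier results.

\begin{table}[!t]
\centering
\caption{Known and new cyclic Ramsey algebras}
\begin{tabular}{|c|c|c|c|}
\hline
Colors & Modulus & Method & Source\\ \hline
$2\le m\le5$ & prime & cyclotomy & \cite{Com}\\ \hline
$m\le120$, $m\ne8,13$ & prime & search & \cite{Kow}\\ \hline
$m\le400$, $m\ne8,13$ & prime & search & \cite{AM}\\ \hline
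$401\le m\le2000$ & prime & search & \cite{Alm}\\ \hline
all $m\ge m_0$ & $m^{O(\log m)}$ & recursion & Theorem \ref{main}\\ \hline
\end{tabular}
\end{table}

Our method comes from the work of Bao and Ji \cite{BJ} on frequency hopping sequences. Following \cite{FMM} and \cite{GMY}, they describe sequences as partitions of $\Z_n$ with conditions on internal and external differences. They build such a partition from blocks that avoid a subgroup, lift the blocks to a larger group, and fill the subgroup with a smaller partition. We keep this plan, but our conditions require differences to occur, whereas theirs limit how often they occur. An element of the subgroup must now be a difference between any two colors, so any two colors must meet a common coset. For this reason we lift overlapping covers, and pass to a partition only in the last step. Inside each coset the colors occupy dilated intervals. Two other classical ideas appear: dilating an interval to obtain a sum-free set, as in Erd\H{o}s \cite{Erd}, and multiplying sum-free partitions, as in Abbott and Hanson \cite{AH}.

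Section II contains definitions and two equidistribution lemmas. Section III gives the description by differences, the covers, and the filling lemma. Section IV constructs the partitions used to fill the subgroup. Section V gives a direct construction of covers. Section VI gives the two recursive constructions and proves Theorem \ref{main}. Section VII lists what remains open.

\section{Preliminaries}

A set $X\subseteq\Z_n$ is {\em symmetric} if $X=-X$, and {\em sum-free} if $(X+X)\cap X=\emptyset$.

\begin{definition}\rm(\cite{AM})
A {\em cyclic Ramsey algebra} with $m$ colors over $\Z_n$ is a partition of $\Z_n\setminus\{0\}$ into symmetric sets $X_1,\ldots,X_m$ such that
\[
X_i+X_i=\Z_n\setminus X_i,\qquad X_i+X_j=\Z_n\setminus\{0\}\quad(i\ne j).
\]
\end{definition}

The following constants are used throughout:
\[
k=10^5,\quad D=100k,\quad \delta=\frac1{20k},\quad \varepsilon=\frac1{400}.
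\]
Let $\T=\mathbb{R}/\Z$, and let $\|y\|$ be the distance from $y\in\T$ to $0$. For a prime $p$ and $x\in\Z_p$, put $|x|=p\|x/p\|$. An {\em interval} in $\Z_p$ is a set of consecutive residues, and $(-\ell,\ell)=\{x:|x|<\ell\}$. A {\em relation} of $x\in\Z_p^d$ is a vector $c\in\Z^d$ with $c\cdot x\equiv0\pmod p$. Its {\em height} is $\max_v|c_v|$.

Our first lemma is a form of Weyl's criterion \cite{KN}.

\begin{lemma}\label{weyl}
Fix $d$, and consider a sequence of pairs $(p,x)$, where $p\to\infty$ is prime and $x\in\Z_p^d$. Along a suitable subsequence the following hold.

(1) Each $c\in\Z^d$ is either eventually always or eventually never a relation of $x$. The vectors of the first kind form a group $\Lambda$, and $\Z^d/\Lambda$ is torsion-free.

(2) If an open set $O\subseteq\T^d$ meets the torus
\[
\T_\Lambda=\{y\in\T^d: c\cdot y=0\ \mbox{for all}\ c\in\Lambda\},
\]
then the proportion of $\theta\in\Z_p$ with $\theta x/p\in O$ has a positive lower limit.
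\end{lemma}

\begin{IEEEproof}
A diagonal argument gives the dichotomy in (1). The quotient is torsion-free because any fixed nonzero integer is invertible modulo large $p$. For uniform $\theta$, the Fourier coefficient at $c$ of the distribution of $\theta x/p$ is $1$ if $c$ is a relation and $0$ otherwise. These distributions therefore converge weakly to the Haar measure of $\T_\Lambda$, which gives positive mass to $O$.
\end{IEEEproof}

\begin{lemma}\label{two}
There is a constant $\Delta$ with the following property. Let $p>\Delta$ be prime, and suppose that $(\theta,\theta')\in\Z_p^2$ has no nonzero relation of height at most $\Delta$. If $J,J'$ are intervals of size at least $\delta p$, then every $x\in\Z_p$ has at least two representations $x=y+y'$ with $\theta y\in J$ and $\theta'y'\in J'$.
\end{lemma}

\begin{IEEEproof}
We need two values of $y$ for which $(\theta y,\theta'y)$ lies in $J\times(\theta'x-J')$. Take counterexamples with $\Delta\to\infty$. Along a subsequence these boxes, divided by $p$, contain a fixed nonempty open set. Lemma \ref{weyl} applied to $(\theta,\theta')$ has $\Lambda=\{0\}$, so the number of suitable $y$ tends to infinity, a contradiction.
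\end{IEEEproof}

We fix this $\Delta$, and call nonzero $\theta,\theta'$ {\em related} if $(\theta,\theta')$ has a nonzero relation of height at most $\Delta$. For $p>\Delta$, each $\theta$ is related to itself and to at most $4\Delta^2$ elements in all.

\section{A combinatorial characterization}

For symmetric sets, $X_i+X_j$ is the set of differences $X_j-X_i$. Thus a partition of $\Z_n\setminus\{0\}$ into symmetric blocks is a cyclic Ramsey algebra exactly when the internal differences of each block are the nonzero elements outside it, and the external differences of any two blocks are all the nonzero elements. In the language of \cite{BJ}, put $x(t)=i$ for $t\in X_i$. The condition is that, for each shift $\tau\ne0$, every pair of colors except $(x(\tau),x(\tau))$ occurs as $(x(t),x(t+\tau))$, and that this one pair does not.

\begin{exmp}\rm
The cubic classes $\{\pm1,\pm5\}$, $\{\pm2,\pm3\}$, $\{\pm4,\pm6\}$ modulo $13$ give the sequence
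\[
(*,1,2,2,3,1,3,3,1,3,2,2,1).
\]
Here $x(1)=1$, and the eight pairs of colors other than $(1,1)$ all occur in consecutive positions.
\end{exmp}

The next definition allows the blocks to overlap.

\begin{definition}\rm\label{cover}
Let $n$ be odd. An {\em $(n,M,w)$-cover} is a family of $M$ symmetric sum-free sets $S_P\subseteq\Z_n\setminus\{0\}$, together with a {\em labeling} $\varphi:\Z_n\setminus\{0\}\to\{1,\ldots,\lfloor\sqrt M\rfloor\}$ satisfying $\varphi(-a)=\varphi(a)$, such that:

(C1) every $a\ne0$ lies in at least one and at most $w$ of the sets;

(C2) for all $P,Q$ and $a\ne0$, unless $P=Q$ and $a\in S_P$, we have $a=s+s'$ for some $s\in S_P$ and $s'\in S_Q$ with $\varphi(s)\ne\varphi(s')$;

(C3) $|S_P\cap S_Q|\ge M^4$ for all $P,Q$.
\end{definition}

In the recursive constructions, each $S_P$ is replaced by several new colors. We therefore regard the indices $P$ as disjoint sets of colors, called {\em palettes}. For an odd prime $p$, write each element of $\Z_{np}$ uniquely as $a+nx$, where $-n/2<a<n/2$ and $x\in\Z_p$, and identify $a$ with its residue modulo $n$. The following lemma takes the place of the subgroup-filling lemmas of \cite[Section III]{BJ}.

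\begin{lemma}\label{fill}
Let the sets $S_P\subseteq\Z_n\setminus\{0\}$ and $T_t\subseteq\Z_p\setminus\{0\}$ be symmetric and sum-free. For $t\in P$ and $a\in S_P$, let $I_t^a\subseteq\Z_p$ satisfy $I_t^{-a}=-I_t^a$ and

(F1) $I_t^a+T_t=\Z_p\setminus I_t^a$;

(F2) $(I_s^a+T_t)\cup(I_t^a+T_s)=\Z_p$ for distinct $s,t\in P$.

\noindent For $t\in P$, define
\begin{equation}\label{lift}
X_t=nT_t\cup\bigcup_{a\in S_P}(a+nI_t^a)\subseteq\Z_{np}.
\end{equation}
Then $X_t$ is symmetric and sum-free. Moreover, let $s,t\in P$ and $g=a+nx$ with $a\in S_P$, where $g\notin X_t$ if $s=t$. Then $g$ is the sum of an element of $X_s$ and an element of $X_t$, exactly one of which lies in the subgroup $n\Z_{np}$.
\end{lemma}

\begin{IEEEproof}
Symmetry is clear. Suppose that three elements of $X_t$ sum to zero, and reduce them modulo $n$. The residues are not all nonzero, since $S_P$ is symmetric and sum-free. They are not all zero, since $T_t$ is symmetric and sum-free. So they are $0,a,-a$ with $a\in S_P$. Then two elements of $I_t^a$ differ by an element of $T_t$, contrary to (F1). The last assertion is (F1) when $s=t$ and (F2) when $s\ne t$.
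\end{IEEEproof}

\section{Partitions of a subgroup of prime order}

In this section there are $M$ palettes, each of size $k$ or $k+1$, and $M'$ colors in all. We construct a partition $\{T_t\}$ of $\Z_p\setminus\{0\}$ into symmetric sum-free sets, together with many sets $I_t$ satisfying (F1) and (F2).

\subsection{Coverings by dilated intervals}

Given a partition $\{T_t\}$ into nonempty symmetric sets and $\theta\ne0$, put
\[
\ell_t=\min\{|\theta\tau|:\tau\in T_t\}.
\]
A {\em task} is a tuple $(\G,i,b,e)$. Here $\G$ is a set of one to four palettes, $i$ is a color of $\G$, $b\in\Z_p\setminus(T_i\cup\{0\})$, and $e\in\{0,1\}$. We require $|\G|\le2$ when $e=0$. We say that $\theta$ {\em solves} the task if the following hold, where $t$ ranges over the colors of $\G$.

(A1) Every interval of size at least $\delta p$ that is not contained in $(-\ell_t,\ell_t)$ meets $\theta T_t$.

(A2) $3\delta p<\ell_t$ and $2\ell_t\le\ell_i\le p/100$ for $t\ne i$.

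(A3) $\sum_t\ell_t=p+r$, where $r=0$ if $e=0$, and $\delta p<r<3\delta p$ if $e=1$.

(A4) $|\theta b|<\ell_i$.

Given a solution, order the colors of $\G$ with $i$ first. From any starting point, lay intervals $J_t$ of sizes $\ell_t$ end to end around $\Z_p$ in this order. Put $I_t=\theta^{-1}J_t$.

\begin{lemma}\label{arcs}
The sets $I_t$ have the following properties.

(1) If $e=0$, they partition $\Z_p$. If $e=1$, they cover $\Z_p$, the first and last share $r$ elements, and all other pairs are disjoint.

(2) $I_t+T_t=\Z_p\setminus I_t$.

(3) $(I_s+T_t)\cup(I_t+T_s)=\Z_p$ for $s\ne t$.

(4) $b\in I_i-I_i$. For any color $j\ne i$ of $\G$ and any $b'\ne0$, the order can be chosen so that $b'\in I_j-I_i$.
\end{lemma}

\begin{IEEEproof}
Part (1) follows from (A2) and (A3).

For (2), note that $x\in I_t+T_t$ if and only if the interval $\theta x-J_t$ meets $\theta T_t$. This interval has size $\ell_t$, so it lies in $(-\ell_t,\ell_t)$ exactly when it contains $0$, that is, when $x\in I_t$. Now use (A1) and the definition of $\ell_t$.

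For (3), suppose that $x$ lies in neither set, and translate so that $x=0$. By (A1),
\[
J_s\subseteq(-\ell_t,\ell_t),\qquad J_t\subseteq(-\ell_s,\ell_s).
\]
Hence $\ell_s<2\ell_t$ and $\ell_t<2\ell_s$, so neither color is $i$. By (1), $J_s$ and $J_t$ are disjoint. Say $J_s$ lies to the left of $J_t$. Then both lie in $[-\ell_t+1,\ell_s-1]$, which has only $\ell_s+\ell_t-1$ elements. This is impossible.

The first claim in (4) is (A4). For the second, take $J_i=[0,\ell_i-1]$, fix the order of the colors other than $i$ and $j$, and insert $j$ at each position in turn. The left end $u$ of $J_j$ moves from $\ell_i$ to $p+r-\ell_j$ in steps smaller than $\ell_i$. The intervals $J_j-J_i=[u-\ell_i+1,u+\ell_j-1]$ therefore cover $[1,p-1]$, and one of them contains $\theta b'$.
\end{IEEEproof}

\subsection{A random partition with prescribed sums}

When $e=0$, condition (A3) is an exact equation. We meet it by building suitable sums into every palette.

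{\bf Construction A}: By Bertrand's postulate, choose a prime $p$ with
\begin{equation}\label{prime}
2(22+D)M'<p<4(22+D)M'.
\end{equation}
Then $(p-1)/2-22M'$ lies between $DM'$ and $3DM'$. Write it as $\sum_Pn_P$ with $D|P|\le n_P\le3D|P|$.

1) Choose $\sigma_1,\ldots,\sigma_{11}\in\Z_p\setminus\{0\}$ independently and uniformly.

2) For each palette $P$ and each $1\le h\le11$ in turn, choose a $|P|$-tuple $A^0_{P,h}$ with sum $0$, and then a $|P|$-tuple $A^1_{P,h}$ with sum $\sigma_h$. Each choice is uniform, subject to all entries chosen so far being nonzero and no two of them being equal or opposite.

3) Take one representative of each unused pair $\pm z$. List these in uniformly random order, and deal $n_P$ of them to each palette $P$. We call them the {\em free elements} of $P$.

4) Color the tuple entries and free elements of $P$ with the colors of $P$, so that each color receives one entry of each tuple and at least $D$ free elements. Let $T_t$ consist of the elements of color $t$ and their negatives.

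The choice in Step 4 is made in the next proof. For a set $\G$ of at most four palettes, let $x(\G)$ be the vector listing $\sigma_1,\ldots,\sigma_{11}$ and all tuple entries and free elements of these palettes. Its length is bounded by an absolute constant. The tuple sums give $22|\G|$ independent relations of $x(\G)$, which we call {\em planned}. An outcome is {\em $H$-generic} if:

(G1) for each $\G$, the relations of $x(\G)$ of height at most $H$ span a space of dimension at most $22|\G|+4$;

(G2) the elements of a single color have no nonzero relation of height at most $H$ with at most three nonzero coefficients.

\noindent For $H\ge3$, condition (G2) implies that each $T_t$ is sum-free.

\begin{lemma}\label{generic}
For every fixed $H$ and all sufficiently large $M$, Construction A has an $H$-generic outcome.
\end{lemma}

\begin{IEEEproof}
Let $\kappa=|P|$. Among the $p^{\kappa-1}$ tuples with a given sum, any two entries are independent and uniform. The proportion forbidden in Step 2 is thus at most
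\[
\frac{\kappa(44M'+1)+\kappa^2}{p}<\frac12
\]
for large $M$. So Step 2 can be carried out, and, given all earlier choices, a tuple takes any fixed value with probability at most $2p^{1-\kappa}$. Given Steps 1 and 2, any bounded number $f$ of specified free elements take fixed values with probability $O(p^{-f})$. Hence, if $x(\G)$ has length $d$, it takes any fixed value with probability $O(p^{22|\G|-d})$.

If (G1) fails for $\G$, there are five relations of height at most $H$ that, together with the planned ones, are linearly independent over $\Q$. They remain independent modulo $p$ when $p$ is large. There are boundedly many choices for these five vectors, and each resulting system has $p^{d-22|\G|-5}$ solutions. So (G1) fails for $\G$ with probability $O(p^{-5})$. As there are at most $M^4\le p^4$ sets $\G$, some outcome of Steps 1--3 satisfies (G1).

Now fix a palette, and consider the relations among its elements that have height at most $H$ and at most three nonzero coefficients. By (G1), at most $26$ of them span all the others. Their supports therefore contain at most $78$ elements in total. Give these elements distinct colors, and complete Step 4 arbitrarily. No relation has exactly one nonzero coefficient of size at most $H$, since $p>H$. So (G2) holds.
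\end{IEEEproof}

\subsection{Solutions of the tasks}\begin{lemma}\label{solve}
There is an absolute constant $H\ge3$ such that, in every $H$-generic outcome with $p>H$, every task has at least $p/H$ solutions.
\end{lemma}

\begin{IEEEproof}
Otherwise, take a counterexample for each $H$. Let $x$ be $x(\G)$ with $b$ appended, and let $E$ be its set of coordinates. We name the coordinates after their entries. Passing to a subsequence, we may assume that $E$, the role and color of each coordinate, $i$ and $e$ are all fixed. Let $\Lambda\subseteq\Z^E$ be given by Lemma \ref{weyl}. By (G1),
\[
{\rm rank}\,\Lambda\le22|\G|+5\le93.
\]
All entries of $x$ are nonzero, so no vector of $\Lambda$ has exactly one nonzero coefficient. By Lemma \ref{weyl}(2), it suffices to find $y\in\T_\Lambda$ such that $\theta$ solves the task whenever $\theta x/p$ is close enough to $y$.

We regard the coordinates as vectors in $\Q^E/\Q\Lambda$, and refer to linear dependence in this space. We use two facts from duality. For $Z\subseteq E$, the projection of $\T_\Lambda$ to $\T^Z$ is defined by the vectors of $\Lambda$ supported on $Z$. If $v$ is not in the span of $Z$, then $y_v$ is uniformly distributed on each fiber of this projection.

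{\em Step 1: choosing an index $h$.} Let $Z_h$ consist of $\sigma_h$ and the entries of $A^0_{P,h}$ and $A^1_{P,h}$ for $P\in\G$. Each planned relation is supported on one $Z_h$. Modulo the planned relations, $\Q^E$ is a direct sum $F_1\oplus\cdots\oplus F_{11}\oplus F$, where $F_h$ is spanned by $Z_h$, and $F$ by $b$ and the free elements. The image of $\Lambda$ spans a subspace of dimension at most $5$.

Consider the vectors of this subspace that have a nonzero component in at most two of $F_1,\ldots,F_{11}$. At most five of them span the rest. Hence there is an $h$ such that all of them have zero component in $F_h$. Fix this $h$.

It follows that if a vector of $\Lambda$ is supported on $Z_h\cup\{b,v\}$ for some coordinate $v$, then its part on $Z_h$ is a combination of planned relations. Thus the planned relations generate all relations on $Z_h$, and $b$ is not in the span of $Z_h$. Moreover, any further coordinate in the span of $Z_h\cup\{b\}$ is a multiple of $b$. Let $L$ be the set of these further coordinates. Then $|L|\le93$.

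{\em Step 2: splitting the other coordinates.} Modulo the span of $Z_h\cup\{b\}$, the coordinates outside $Z_h\cup L\cup\{b\}$ are nonzero vectors. Choose a basis among them. At most $93$ are left out. For each one left out, select a basis element that occurs in its expansion. Let $Y$ consist of the coordinates left out and the selected basis elements, and let $Z$ be the rest of the basis.

Then $|Y|\le186$, and no element of $Y$ is in the span of $E\setminus Y$. The projection of $\T_\Lambda$ to $E\setminus Y$ is the product of three factors: the solutions of the planned relations on $Z_h$, a circle subgroup on $L\cup\{b\}$, and the full torus $\T^Z$. We choose $y$ on these factors separately, and then on $Y$.

{\em Step 3: the values on $Z_h$.} Put $z=(1+2\delta e)/|\G|$. Define real numbers $\alpha_t$ by requiring that $\alpha_i=\varepsilon$, that the other $\alpha_t$ are equal within each palette, and that $\sum_{t\in P}\alpha_t=z$ for each $P\in\G$. By the choice of $k$,
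\begin{equation}\label{alpha}
3\delta<\alpha_t<\varepsilon/200\qquad(t\ne i).
\end{equation}
The {\em leading tuple} of $P$ is $A^0_{P,h}$ if $e=0$ and $|\G|=1$, and is $A^1_{P,h}$ otherwise. Give $\sigma_h$ the value $z$, and give the leading entry of color $t$ the value $\alpha_t$. There is one exception: if $e=0$ and $|\G|=2$, use $-\alpha_t$ in the second palette. In every case the leading tuples have the required sums in $\T$.

Give all entries of the other tuple of $P$ in $Z_h$ a common value $u$, with $\|u\|>\varepsilon$ and $|P|u$ equal to the required sum. This is possible because the solutions $u$ are spaced $1/|P|$ apart.

{\em Step 4: the values on $L\cup\{b\}$.} Choose them at random from the circle subgroup. Each coordinate is uniform, so $\|y_b\|<\varepsilon$ with probability $2\varepsilon$.

By (G2), at most one $v\in L$ has color $i$. If there is one, then $(y_b,y_v)$ is distributed as $(q\xi,q'\xi)$, where $\xi\in\T$ is uniform and $q,q'$ are coprime nonzero integers. Since $b\notin T_i$, one of $|q|,|q'|$ is at least $2$. Suppose that $|q|\ge2$; the other case is symmetric. Given $q\xi$, the point $q'\xi$ is uniform on $|q|$ equally spaced points, and at most half of these lie in $[-\varepsilon,\varepsilon]$. So the probability that both $\|y_b\|$ and $\|y_v\|$ are at most $\varepsilon$ is at most $\varepsilon$.

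Each $v\in L$ of a color $t\ne i$ has $\|y_v\|\le\alpha_t$ with probability less than $\varepsilon/100$, by (\ref{alpha}). Since $2\varepsilon-\varepsilon-93\varepsilon/100>0$, we can choose the values so that $\|y_b\|<\varepsilon$ and $\|y_v\|>\alpha_t$ for every $v\in L$ of any color $t$.

{\em Step 5: the values on $Z$ and $Y$.} Each color $t$ has at least $D-279>1/\delta$ free elements in $Z$. Assign to them all the values $\alpha_t+\delta/2,\alpha_t+\delta,\ldots$ that are less than $1/2$. Give every remaining coordinate of $Z$ the value $1/2$. On the fiber over the values chosen so far, each coordinate of $Y$ is uniform. As $186\cdot2\varepsilon<1$, some point $y$ of the fiber has $\|y_v\|>\varepsilon$ for all $v\in Y$.

{\em Step 6: verification.} Every coordinate of color $t$ except the leading one now has $\|y_v\|>\alpha_t$. If $\theta x/p$ is close enough to $y$, the minimum $\ell_t$ is therefore attained at the leading entry, and $\ell_t/p$ is close to $\alpha_t$. This gives (A2), (A4), and (A3) for $e=1$. For $e=0$, the planned relations give $\sum_t\ell_t\equiv0\pmod p$. The sum is also close to $p$, so it equals $p$.

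Finally, by Step 5, consecutive points of $\theta T_t$ in $[\ell_t,p-\ell_t]$ are less than $\delta p$ apart. An interval not contained in $(-\ell_t,\ell_t)$ either lies in $[\ell_t,p-\ell_t]$ or contains one of $\pm\ell_t$. This gives (A1).
\end{IEEEproof}

\begin{theorem}\label{sub}
For all sufficiently large $M$, there are a prime $p$ satisfying (\ref{prime}), a partition $\{T_t\}$ of $\Z_p\setminus\{0\}$ into symmetric sum-free sets, and sets $\Theta_1,\ldots,\Theta_{\lfloor\sqrt M\rfloor}\subseteq\Z_p\setminus\{0\}$, such that:

(1) every task has a solution in every $\Theta_l$;

(2) elements of different sets $\Theta_l$ are not related.
\end{theorem}

\begin{IEEEproof}
Take the constant $H$ of Lemma \ref{solve} and an $H$-generic outcome from Lemma \ref{generic}. Independently mark each nonzero $\theta$ with $0$, with probability $1/2$, or otherwise with a uniform element of $\{1,\ldots,\lfloor\sqrt M\rfloor\}$. Put $\theta$ in $\Theta_l$ if it has mark $l$ and all other elements related to it have mark $0$. Then (2) holds.

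Among the solutions of a task, we can select at least $p/(16H\Delta^4)$ whose sets of related elements are pairwise disjoint. These belong to $\Theta_l$ independently, each with probability at least $2^{-4\Delta^2}/\sqrt p$. So $\Theta_l$ contains no solution with probability at most $\exp(-c\sqrt p)$, for an absolute constant $c>0$. There are $O(p^6)$ pairs consisting of a task and an index $l$, and the union bound gives (1).
\end{IEEEproof}

\section{A direct construction of covers}

For a prime $p=3f+2$, the interval $K_p=[f+1,2f+1]$ is symmetric and satisfies $K_p+K_p=\Z_p\setminus K_p$. Our first cover consists of dilates of such intervals.

{\bf Construction B}: For large $M$, the prime number theorem for arithmetic progressions gives distinct primes $p_1,p_2\equiv2\pmod3$ in $[M^4,2M^4]$. Put $n=p_1p_2$ and identify $\Z_n$ with $\Z_{p_1}\times\Z_{p_2}$. Give $\lceil M/2\rceil$ of the indices $P$ type $1$ and the others type $2$. For $P$ of type $\nu$, choose $\theta_P\in\Z_{p_\nu}\setminus\{0\}$ independently and uniformly, and set
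\[
S_P=\{(x_1,x_2):\theta_Px_\nu\in K_{p_\nu}\}.
\]

\begin{theorem}\label{base}
For all sufficiently large $M$, some outcome of Construction B, with a suitable labeling, is an $(n,M,M)$-cover.
\end{theorem}

\begin{IEEEproof}
The sets are symmetric and sum-free. The probability that some nonzero $x_\nu$ has $\theta_Px_\nu\notin K_{p_\nu}$ for every $P$ of type $\nu$ is at most $4M^4(2/3)^{\lfloor M/2\rfloor}$. The probability that two multipliers of the same type are related is $O(M^{-2})$. Fix an outcome in which neither happens. Then (C1) holds.

We claim that every $a\in\Z_n$ has at least $M^4$ representations $a=s+s'$ with $s\in S_P$ and $s'\in S_Q$, unless $P=Q$ and $a\in S_P$. If the types differ, there are at least $p_1p_2/9$. If both types are $\nu$, there is a representation in coordinate $\nu$, by Lemma \ref{two} when $P\ne Q$ and by the property of $K_{p_\nu}$ when $P=Q$. The other coordinate of $s$ is then arbitrary. This proves the claim, and the case $a=0$ gives (C3).

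Label the pairs $\pm s$ independently and uniformly with $1$ or $2$. For $a\ne0$, at most one representation has $s'=\pm s$, and each pair $\pm s$ occurs in at most four representations. So at least $(M^4-1)/7$ representations use pairwise disjoint sets of two such pairs. Condition (C2) thus fails with probability at most $nM^22^{-(M^4-1)/7}<1$.
\end{IEEEproof}

\section{Two recursive constructions}

The two constructions differ only in the parameter $e$, so we describe them together. Throughout this section $M\ge M_0$, where $M_0\ge k$ is a sufficiently large absolute constant. In particular, $M_0$ does not depend on $n$ or $w$.

{\bf Construction C}: Start with an $(n,M,w)$-cover $\{S_P\}$ with labeling $\varphi$, an integer $M'\in[kM,(k+1)M]$, and $e\in\{0,1\}$. If $e=0$, assume that $w\le2$. Make each $P$ a palette of size $k$ or $k+1$, with $M'$ colors in all. Take $p$, $\{T_t\}$ and $\{\Theta_l\}$ from Theorem \ref{sub}.

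1) Consider all triples $(i,j,b)$, where $i\in P$ and $j\in Q$ are colors, $b\in\Z_p\setminus\{0\}$, and $b\notin T_i$ if $i=j$. For each triple, {\em reserve} a pair $\pm a\subseteq S_P\cap S_Q$, using distinct pairs for distinct triples. There are at most $(M')^2p\le M^4/4$ triples, so this is possible by (C3). Each $S_P\cap S_Q$ still contains at least $M^4/4$ unreserved pairs.

2) Fix a representative $a$ of each nonzero pair $\pm a$. Divide the palettes $P$ with $a\in S_P$ into as few groups of size at most four as possible. If $\pm a$ is reserved for $(i,j,b)$, put the palettes of $i$ and $j$ in the same group.

3) For each group $\G$, choose a task with first entry $\G$ and last entry $e$, a solution $\theta\in\Theta_{\varphi(a)}$, an order of the colors, and a starting point. Let $I_t^a$ be the resulting sets in Lemma \ref{arcs}, and put $I_t^{-a}=-I_t^a$. The choices are made as follows.
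\begin{itemize}
\item If $\pm a$ is reserved for $(i,j,b)$ and $i$ is a color of $\G$, use Lemma \ref{arcs}(4) to ensure that
\begin{equation}\label{wit}
b\in I_j^a-I_i^a.
\end{equation}
\item In all other cases, choose the first color, a different last color, and the starting point uniformly at random, independently for different $a$ and $\G$. The remaining choices follow any fixed rule.
\end{itemize}

4) Define the sets $X_t\subseteq\Z_{np}$ by (\ref{lift}).

\begin{lemma}\label{sums}
In every outcome of Construction C, the sets $X_t$ are symmetric and sum-free, and they satisfy (C2) for a suitable labeling $\varphi'$.
\end{lemma}

\begin{IEEEproof}
All colors of a palette lie in the same group. So Lemma \ref{arcs}(2) and (3) give (F1) and (F2), and Lemma \ref{fill} applies.

For each reserved pair, use (\ref{wit}) to fix $y\in I_j^a$ and $y'\in I_i^a$ with $y-y'=b$. Give $\pm(a+ny)$ a new label $*$. Give the nonzero elements of $n\Z_{np}$ a second new label. Every other element $a+nx$ receives the label $\varphi(a)$. This labeling $\varphi'$ is invariant under negation and uses at most $\sqrt M+2\le\sqrt{M'}$ labels. Each coset of $n\Z_{np}$ has at most one element labeled $*$.

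Let $i\in P$, $j\in Q$ and $g=a+nx\ne0$, where $g\notin X_i$ if $i=j$. There are three cases.

Case 1: $a=0$. Let $\pm a'$ be the pair reserved for $(i,j,x)$, with the elements $y,y'$ fixed above. Then
\[
g=(a'+ny)+(-a'-ny')\in X_j+X_i.
\]
The first term has label $*$. The second does not, because $y'\ne y$.

Case 2: $P=Q$ and $a\in S_P$. By Lemma \ref{fill}, $g$ has a representation with exactly one term in $n\Z_{np}$. The two terms have different labels.

Case 3: $a\ne0$, and either $P\ne Q$ or $a\notin S_P$. By (C2) for the given cover, there are $s\in S_P$ and $s'\in S_Q$ with $\varphi(s)\ne\varphi(s')$ and $s+s'=a+n\eta$ for some integer $\eta$. The sets $I_i^s$ and $I_j^{s'}$ are preimages of intervals of size at least $\delta p$ under multipliers in $\Theta_{\varphi(s)}$ and $\Theta_{\varphi(s')}$. These multipliers are not related. By Lemma \ref{two}, there are at least two ways to write $x-\eta=u+u'$ with $u\in I_i^s$ and $u'\in I_j^{s'}$. Each gives
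\[
g=(s+nu)+(s'+nu')\in X_i+X_j.
\]
In at least one of them the first term has label $\varphi(s)$. The second term has label $\varphi(s')$ or $*$, so the labels differ.
\end{IEEEproof}

The first construction increases the number of sets and reduces their overlap.

\begin{theorem}\label{rec1}
Let $M\ge M_0$ and $kM\le M'\le(k+1)M$. If an $(n,M,w)$-cover exists, then an $(np,M',2\lceil w/4\rceil)$-cover exists for some prime $p$ satisfying (\ref{prime}).
\end{theorem}

\begin{IEEEproof}
Apply Construction C with $e=1$. Each nonzero element of $n\Z_{np}$ lies in exactly one $X_t$. In any other coset there are between $1$ and $\lceil w/4\rceil$ groups, and each covers every element once or twice. This gives (C1), and Lemma \ref{sums} gives (C2).

For (C3), it suffices to consider distinct colors $i\in P$ and $j\in Q$. Let $\pm a\subseteq S_P\cap S_Q$ be unreserved. If $P$ and $Q$ lie in the same group, then with probability at least $(4k+4)^{-2}$ the color $i$ is first and $j$ is last. In that event $|I_i^a\cap I_j^a|\ge\delta p$. If they lie in different groups, the independent starting points give an expected intersection of size at least $\delta^2p$. In both cases $|I_i^a\cap I_j^a|/p$ has mean at least $\gamma=\delta/(4k+4)^2$.

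These variables lie in $[0,1]$, are independent for different pairs $\pm a$, and number at least $M^4/4$. By Hoeffding's inequality,
\[
|X_i\cap X_j|\ge\gamma pM^4/8\ge(M')^4
\]
except with probability at most $\exp(-\gamma^2M^4/8)$. The second inequality holds because $p\ge M\ge M_0$. A union bound over the pairs $i,j$ gives an outcome satisfying (C3).
\end{IEEEproof}

The second construction removes the overlap altogether.

\begin{theorem}\label{rec2}
Let $M\ge M_0$ and $kM\le M'\le(k+1)M$. If an $(n,M,2)$-cover exists, then a cyclic Ramsey algebra with $M'$ colors exists over $\Z_{np}$ for some prime $p$ satisfying (\ref{prime}).
\end{theorem}

\begin{IEEEproof}
Apply Construction C with $e=0$. Each coset other than $n\Z_{np}$ has a single group, whose sets partition that coset by Lemma \ref{arcs}(1). Hence the $X_t$ partition $\Z_{np}\setminus\{0\}$. By Lemma \ref{sums}, they are symmetric and sum-free, $X_i+X_i$ contains every nonzero element outside $X_i$, and $X_i+X_j$ contains every nonzero element when $i\ne j$. Since the sets are nonempty, symmetric and disjoint, $0\in X_i+X_j$ exactly when $i=j$.
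\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
Enlarge $M_0$ if necessary so that Theorem \ref{base} gives an $(n_0,M_0,M_0)$-cover. Put $w_0=M_0$ and $w_{j+1}=2\lceil w_j/4\rceil$. This sequence decreases strictly until it reaches $2$, and then stays there.

For $M\ge k$, the intervals $[kM,(k+1)M]$ belonging to consecutive values of $M$ overlap. By induction and Theorem \ref{rec1}, for every integer $M\in[k^jM_0,(k+1)^jM_0]$ there is an $(n,M,w_j)$-cover, where $n$ is $n_0$ times $j$ odd primes, each of size $O(M)$.

Once $w_{j-1}=2$, Theorem \ref{rec2} gives a cyclic Ramsey algebra with $m$ colors for every integer
\[
m\in[k^jM_0,(k+1)^jM_0].
\]
Consecutive intervals of this form overlap as soon as $(1+1/k)^j\ge k$. They therefore contain all sufficiently large $m$. The modulus is $n_0$ times $j\le\log m$ odd primes of size $O(m)$, so it is odd and at most $m^{C\log m}$.
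\end{IEEEproof}

\section{Concluding remarks}

We have shown that cyclic Ramsey algebras exist for all but finitely many numbers of colors. The threshold $m_0$ depends on the compactness arguments in Lemmas \ref{two} and \ref{solve} and lies far beyond the range of the computer searches, so the values $2000<m<m_0$ are not settled here. Our moduli are composite and quasi-polynomial in $m$, whereas the cyclotomic examples with $m>6$ have prime moduli at most $m^4+5$ \cite{Alm}. Our method does not decide whether a prime modulus, or a modulus polynomial in $m$, is possible for every large $m$.

\end{document}
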